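# The Parameterized Approximation Threshold of Robust Clustering in Discrete Euclidean Space is $2^{z/2}$

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the optimal approximation ratio for Robust $(k,z)$-Clustering in high-dimensional discrete Euclidean space, among algorithms that are fixed-parameter tractable (FPT) in $k$. The best previous algorithm had ratio $3^z(1-\eta_0)$, with $\eta_0\approx0.0006$, and the best previous lower bound was $(3/2)^{z/2}$. We give a deterministic $(2^{z/2}+\varepsilon)$-approximation in time $2^{O(k\log k)}$ times a polynomial. We also show that no FPT algorithm has ratio $2^{z/2}-\varepsilon$ unless $\mathsf{FPT}=\mathsf{W[1]}$. The threshold is therefore $\sqrt2$ for socially fair $k$-median and $2$ for socially fair $k$-means. The algorithm gives ratio $\sqrt2+\varepsilon$ for general monotone norm objectives. We also characterize the threshold in every space $\ell_q$ with $1\le q<\infty$.

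## 1. Introduction

An instance of **Robust $(k,z)$-Clustering** consists of finite sets $P$ (clients) and $F$ (facilities) in a metric space, weights $w:P\to\mathbb R_{\ge0}$, groups $S_1,\dots,S_m$ with union $P$, and an integer $k$. The goal is to find a nonempty $X\subseteq F$ with $|X|\le k$ that minimizes
$$\max_{i\in[m]}\ \sum_{p\in S_i}w(p)\,d(p,X)^z .$$
The problem is also called socially fair clustering. In the *discrete Euclidean* setting, $P$ and $F$ lie in $\mathbb R^D$, and the dimension $D$ is part of the input.

Inputs are rational. The exponent $z\ge1$, and later the exponent $q\geq 1$, are fixed rational numbers. We write $|I|$ for the input length.

### 1.1 Previous results

In general metrics, Goyal and Jaiswal [7] gave an FPT $(3^z+\varepsilon)$-approximation and a matching lower bound. In *continuous* Euclidean space, where $F=\mathbb R^D$, Abbasi et al. [1] gave an FPT $(1+\varepsilon)$-approximation.

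For discrete Euclidean space, Abbasi et al. [2] proved three results.

* There is a $3^z(1-\eta_0)$-approximation, for a constant $\eta_0>0.0006$, in time $2^{O(k\log k)}|I|^{O(1)}$.
* Discrete $k$-Center is $\mathsf{W[1]}$-hard to approximate within $\sqrt{3/2}-\varepsilon$. This gives hardness $(3/2)^{z/2}-\varepsilon$ for the robust problem.
* There is an FPT $(1+\varepsilon)$-approximation in dimension $o(\log|P|)$.

To our knowledge, the first two bounds have not been improved.

### 1.2 New results

**Theorem 1 (algorithm).** For fixed $z\ge1$ and $\varepsilon>0$, discrete Euclidean Robust $(k,z)$-Clustering has a deterministic $(2^{z/2}+\varepsilon)$-approximation algorithm with running time $2^{O(k\log k)}|I|^{O(1)}$.

**Theorem 2 (matching hardness).** Fix $z\ge1$ and $1\le\beta<2^{z/2}$. Discrete Euclidean Robust $(k,z)$-Clustering has no $\beta$-approximation algorithm that, for a computable function $f$, runs in time

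* (a) $f(k)\,|I|^{O(1)}$, unless $\mathsf{FPT}=\mathsf{W[1]}$;
* (b) $f(k)\,|I|^{o(k)}$, unless the randomized Gap Exponential Time Hypothesis (Gap-ETH) fails.

This holds even when $P=F$, all weights are $1$, all groups have constant size, and $D=O(\log|P|)$.

| Objective | Lower bound [2] | Upper bound [2] | Threshold (this paper) |
|---|---|---|---|
| Robust $k$-median | $1.224\ldots$ | $2.9982$ | $\sqrt2$ |
| Robust $k$-means | $1.5$ | $8.9946$ | $2$ |
| General $z$ | $(3/2)^{z/2}$ | $0.9994\cdot3^z$ | $2^{z/2}$ |

Theorem 1 is a special case of a result for **Norm $k$-Clustering** [1]. Here the objective is
$$\operatorname{cost}(X)=N\big((d(p,X))_{p\in P}\big),$$
where $N$ is a norm that is *monotone*: $N(v)\le N(v')$ whenever $0\le v\le v'$. The norm need not be symmetric. We access $N$ through an approximate subgradient oracle. Given $v\ge0$ and $\delta>0$, the oracle returns in polynomial time a rational vector $g\ge0$ with
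$$\langle g,v\rangle\ge(1-\delta)N(v),\qquad \langle g,v'\rangle\le N(v')\quad\text{for all }v'\ge0. \tag{1}$$

**Theorem 3 (monotone norms).** For $0<\varepsilon\le1/2$, discrete Euclidean Norm $k$-Clustering has a deterministic $(\sqrt2+\varepsilon)$-approximation algorithm with running time
$$(k/\varepsilon)^{O(k\varepsilon^{-2}\log(1/\varepsilon))}\,|I|^{O(1)}.$$
The same holds if the centers must be independent in a given matroid of rank $k$.

Theorem 3 covers, for example, discrete $k$-Center, $k$-Supplier, their priority and matroid versions, and Ordered $k$-Median.

For other $\ell_q$ distances, let $\kappa_q$ be the least constant such that, for all $s\geq 1$ and all $\xi,\zeta\in\mathbb R^s$,
$$\frac1s\sum_{j}|\xi_j-\zeta_j|^q\ \le\ \kappa_q^q\cdot\frac1{s^2}\sum_{j,l}|\xi_j-\zeta_l|^q. \tag{2}$$

**Theorem 4 (all $\ell_q$ spaces).** Fix $1\le q<\infty$, $z\ge1$ and $\varepsilon>0$. Robust $(k,z)$-Clustering in discrete $\ell_q$ space has a deterministic $(\kappa_q^z+\varepsilon)$-approximation in time $2^{O(k\log k)}|I|^{O(1)}$. The lower bounds (a) and (b) hold for every ratio $\beta<\kappa_q^z$. Moreover,
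$$\kappa_q=2^{1/q}\quad(1\le q\le2),\qquad 2^{1-1/q}\le\kappa_q\le2^{1/q}3^{1-2/q}<3\quad(q\ge2).$$

### 1.3 Approach and credit

Our algorithm follows the branching approach of Bădoiu, Har-Peled and Indyk [3], as generalized to norms in [1]. It finds a badly served client and guesses the optimal center that serves it. From [1] we also take the use of subgradients to find such a client, and the use of upper bounds on client distances to control the scale.

The analysis in [1] needs bounded $\varepsilon$-scatter dimension for small $\varepsilon$; see also [4]. Discrete Euclidean space does not have this property. As noted in [1], the pairs $(e_i,-e_i)$ give arbitrarily long obstructions with distance gap $\sqrt2$.

Our main observation is that this example is extremal. For any gap larger than $\sqrt2$, each branching step shrinks the circumradius of the remaining candidate facilities by a constant factor (Section 2). We combine this with a deterministic search that has a $2^{O(k\log k)}$ dependence on $k$ (Section 3).

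The lower bound turns the same example into a reduction (Section 4). It uses balanced codes, as [2] does, and starts from the gap theorems of [8] and [10].

## 2. Ladders in Euclidean space

The following is a variant of the scatterings of [1].

**Definition.** Let $\alpha>1$ and $\Lambda\ge1$. An *$(\alpha,\Lambda)$-ladder of length $T$* in a metric space is a sequence $(x_j,p_j,\rho_j)_{j=1}^T$, where $x_j,p_j$ are points and $\rho_j>0$, such that
$$d(x_j,p_j)\ge\rho_j\ \text{ for all }j,\qquad d(x_l,p_j)\le\rho_j/\alpha\ \text{ for all }l>j,\qquad \max_j\rho_j\le\Lambda\min_j\rho_j .$$

In this section $\alpha>\sqrt2$ and $\theta=1-2/\alpha^2\in(0,1)$.

**Lemma 5 (shrinking).** Let $x$ and $y$ lie in the closed Euclidean ball with center $c$ and radius $h$. Let $p$ be a point with $\|y-p\|\le\|x-p\|/\alpha$, and put $c'=(1-\theta)c+\theta p$. Then
$$\|y-c'\|\le\sqrt{1-\theta^2}\;h .$$

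*Proof.* Let $\Delta=\|p-c\|$. Then
$$\|y-p\|^2\le\frac{(\Delta+h)^2}{\alpha^2}\le\frac{2(\Delta^2+h^2)}{\alpha^2}=(1-\theta)(\Delta^2+h^2).$$
Hence
$$\begin{aligned}\|y-c'\|^2&=(1-\theta)\|y-c\|^2+\theta\|y-p\|^2-\theta(1-\theta)\Delta^2\\&\le(1-\theta)h^2+\theta(1-\theta)h^2=(1-\theta^2)h^2.\qquad\square\end{aligned}$$

**Lemma 6.** Every $(\alpha,\Lambda)$-ladder in a Euclidean space has length at most $3+2\theta^{-2}\ln(5\Lambda)$.

*Proof.* Assume $T\ge3$. The points $x_2,\dots,x_T$ lie in the ball of radius $\rho_1/\alpha$ around $p_1$.

Suppose $x_j,\dots,x_T$ lie in a ball of radius $h$. Apply Lemma 5 with $x=x_j$, $p=p_j$ and $y=x_l$, for each $l>j$. The new center $c'$ does not depend on $y$, so $x_{j+1},\dots,x_T$ lie in a ball of radius $\sqrt{1-\theta^2}\,h$.

Doing this for $j=2,\dots,T-2$ gives
$$\|x_{T-1}-x_T\|\le2e^{-\theta^2(T-3)/2}\rho_1/\alpha .$$
The triangle inequality through $p_{T-1}$ gives
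$$\|x_{T-1}-x_T\|\ge(1-1/\alpha)\rho_{T-1}\ge(1-1/\alpha)\rho_1/\Lambda .$$
So $e^{-\theta^2(T-3)/2}\ge(\alpha-1)/(2\Lambda)\ge1/(5\Lambda)$, which is the claim. $\square$

## 3. The algorithm

The next proposition holds in any metric. Distinct clients or facilities may be at distance zero.

**Proposition 7.** Let $4/3\le\alpha\le3$ and $0<\varepsilon\le1/2$ be rational, and put $\delta=\varepsilon/26$. Consider a Norm $k$-Clustering instance with rational distances in which every $(\alpha,8/\delta)$-ladder has length at most $L$, where $L\geq 1$ is an integer. A solution of cost at most $(\alpha+\varepsilon)\mathrm{OPT}$ can be computed deterministically in time $(kL/\varepsilon)^{O(kL)}|I|^{O(1)}$.

The algorithm does not need to know $L$. Fix an optimal solution $O=\{o_1,\dots,o_k\}$, listed with repetitions if necessary. In Sections 3.1–3.3 we assume that we are given a set
$$A\subseteq F,\qquad |A|\le k+1,\qquad \operatorname{cost}(A)\le5\,\mathrm{OPT}. \tag{3}$$
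Section 3.4 removes this assumption.

### 3.1 Initialization

Assign each client to a nearest point of $A$, and let $P_a$ be the set of clients assigned to $a$. Delete from $A$ every $a$ with $P_a=\emptyset$, and let $\ell=|A|$. Use the oracle to compute numbers $W_a>0$ with
$$(1-\delta)N(\mathbf 1_{P_a})\le W_a\le N(\mathbf 1_{P_a}).$$

A *guess* consists of

* a number $M\in\{W_a\,d(a,f):a\in A,\ f\in F\}$,
* an integer $j_a\in\{0,\dots,\ell\}$ for each $a\in A$, and
* a map $\iota:A\to[k]$.

There are at most $\ell|F|\,(k(\ell+1))^\ell$ guesses, and we try them all. A guess defines
$$r_a=\frac{j_aM}{\ell W_a},\qquad u(y)=\min_{a\in A}\big(d(y,a)+r_a\big)\quad(y\in P\cup F),$$
$$F_i^0=\{f\in F:\ d(f,a)\le r_a\text{ for all }a\text{ with }\iota(a)=i\}\quad(i\in[k]).$$
We discard the guess if some $F_i^0$ is empty.

The function $u$ is $1$-Lipschitz. If $X=\{x_1,\dots,x_k\}$ with $x_i\in F_i^0$ for all $i$, then $d(a,X)\le r_a$ for every $a\in A$. Therefore
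$$d(p,X)\le u(p)\qquad\text{for all }p\in P. \tag{4}$$

**Lemma 8.** For some guess, $o_i\in F_i^0$ for all $i$, and $N(u|_P)\le18\,\mathrm{OPT}$.

*Proof.* Let $o_{\iota(a)}$ be a point of $O$ nearest to $a$, and let $M=\max_aW_a\,d(a,O)$. Choose each $j_a$ minimal subject to $r_a\ge d(a,O)$. This is possible because $j_a=\ell$ satisfies the inequality. Then $o_i\in F_i^0$ for all $i$, and $r_a\le d(a,O)+M/(\ell W_a)$.

For $p\in P_a$ we have $d(a,O)\le d(p,A)+d(p,O)$. So the vector $b=\sum_ad(a,O)\mathbf 1_{P_a}$ satisfies $N(b)\le6\,\mathrm{OPT}$. By monotonicity, $M\le N(b)\le6\,\mathrm{OPT}$. Finally, $u(p)\le d(p,A)+r_a$ for $p\in P_a$, so
$$N(u|_P)\le\operatorname{cost}(A)+N(b)+\sum_{a\in A}\frac{M}{\ell W_a}N(\mathbf 1_{P_a})\le\Big(5+6+\frac6{1-\delta}\Big)\mathrm{OPT}\le18\,\mathrm{OPT}.\qquad\square$$

### 3.2 The search tree

For each guess we explore a tree. Its nodes are tuples $(F_1,\dots,F_k)$ of nonempty subsets of $F$, and its root is $(F_1^0,\dots,F_k^0)$. A node is processed as follows.

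1. Choose any representatives $x_i\in F_i$. Put $X=\{x_1,\dots,x_k\}$ and $v_p=d(p,X)$ for $p\in P$.
2. Obtain $g$ satisfying (1) for $v$. Record $X$ with the *estimate* $E=\langle g,v\rangle$. If $E=0$, the node is a leaf. Otherwise define a probability distribution on $P$ by $\mu(p)=g_pv_p/E$.
3. For each $f\in F$ let
$$V_f=\{p\in P:\ v_p>\alpha\,d(p,f)\ \text{ and }\ v_p>\delta\,u(p)\}.$$
Call $f$ *heavy* if $\mu(V_f)\ge\delta/k$.
4. Greedily compute a set $H\subseteq P$ that meets $V_f$ for every heavy $f$.
5. For each $(p,i)\in H\times[k]$, create a child by replacing $F_i$ with $\{f\in F_i:p\in V_f\}$, provided this set is nonempty.

The output is the recorded solution with the smallest estimate, over all guesses and nodes.

In Step 4, consider the heavy facilities whose sets have not yet been hit. By averaging with respect to $\mu$, some client hits at least a $\delta/k$ fraction of these sets. Hence the greedy algorithm gives
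$$|H|\le1+(k/\delta)\ln|F| . \tag{5}$$

### 3.3 Analysis

**Lemma 9.** For every guess, the tree has depth at most $kL$.

*Proof.* Fix a path from the root to a node, and an index $i\in[k]$. Suppose $T$ steps of the path restrict $F_i$. For the $j$-th such step, let $p_j$ be the client used. Let $y_j$ be the representative of $F_i$ at the parent node of this step, and let $\rho_j$ be the value $v_{p_j}$ at that node. We show that $(y_j,p_j,\rho_j)_{j=1}^T$ is an $(\alpha,8/\delta)$-ladder. This gives $T\le L$, and the lemma follows by summing over $i$.

Since $y_j$ belongs to the solution at that node, $d(y_j,p_j)\ge\rho_j$. For $l>j$, the facility $y_l$ survived the $j$-th restriction, so $d(y_l,p_j)<\rho_j/\alpha$.

It remains to compare the numbers $\rho_j$. Take any $f$ in the set $F_i$ at the end of the path. It survived all $T$ restrictions, so for every $j$,
$$d(p_j,f)<\rho_j/\alpha\qquad\text{and}\qquad u(p_j)<\rho_j/\delta .$$
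In particular $\rho_j>0$. The Lipschitz property and (4) give
$$u(f)\le u(p_j)+d(p_j,f)<2\rho_j/\delta,\qquad \rho_j\le u(p_j)<u(f)+\rho_j/\alpha .$$
Since $\alpha\ge4/3$, we get $\delta u(f)/2<\rho_j<4u(f)$ for all $j$. Thus $\max_j\rho_j\le(8/\delta)\min_j\rho_j$. $\square$

**Lemma 10.** The output has cost at most $(\alpha+\varepsilon)\mathrm{OPT}$.

*Proof.* Take the guess from Lemma 8. Call a node *good* if $o_i\in F_i$ for all $i$. The root is good and the tree is finite, so some good node has no good child. We show that its estimate satisfies
$$(1-\delta)E\le(\alpha+18\delta)\,\mathrm{OPT}. \tag{6}$$

This is clear if $E=0$, so assume $E>0$. If some $o_i$ were heavy, then $H$ would contain a client $p\in V_{o_i}$, and the child for $(p,i)$ would be good. So no $o_i$ is heavy, and $V=\bigcup_iV_{o_i}$ has $\mu(V)<\delta$.

Let $p\notin V$. Then $p\notin V_{o_i}$ for the center $o_i$ nearest to $p$, so $v_p\le\alpha\,d(p,O)+\delta u(p)$. By (1) and Lemma 8,
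$$(1-\delta)E\le\sum_{p\notin V}g_pv_p\le\alpha\sum_{p}g_p\,d(p,O)+\delta\sum_pg_p\,u(p)\le(\alpha+18\delta)\,\mathrm{OPT}.$$
This proves (6).

The output has estimate at most $E$, so by (1) its cost is at most $E/(1-\delta)$. Finally,
$$(1-\delta)^2(\alpha+\varepsilon)\ge\alpha+\varepsilon-8\delta=\alpha+18\delta.\qquad\square$$

**Running time.** Put $K=kL$. By (5), each node has at most $(k^2/\delta)\ln(e|F|)$ children. Using $x^K\le K!\,e^x$ with $x=\ln(e|F|)$, each tree has at most
$$(K+1)\,(k^2/\delta)^K\,K!\cdot e|F|$$
nodes. Each node takes polynomial time. Multiplying by the number of guesses gives the bound $(kL/\varepsilon)^{O(kL)}|I|^{O(1)}$.

### 3.4 Removing assumption (3)

We use iterative compression [11]. Order the clients as $p_1,\dots,p_n$. Let $\operatorname{cost}_j$ and $\mathrm{OPT}_j$ refer to the instance on the first $j$ clients, whose norm is $N$ applied to vectors padded with zeros. This instance inherits the oracle and the ladder bound. By monotonicity, $\mathrm{OPT}_{j-1}\le\mathrm{OPT}_j$.

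Start with $X_0=\emptyset$, which has cost $0$ on the empty client set. Suppose that $|X_{j-1}|\le k$ and $\operatorname{cost}_{j-1}(X_{j-1})\le(\alpha+\varepsilon)\mathrm{OPT}_{j-1}$. Let $A$ consist of $X_{j-1}$ and a facility nearest to $p_j$. Then
$$\operatorname{cost}_j(A)\le\operatorname{cost}_{j-1}(X_{j-1})+d(p_j,F)\,N(\mathbf 1_{\{p_j\}})\le4\,\mathrm{OPT}_j+\mathrm{OPT}_j .$$
So (3) holds for the $j$-th instance, and the search returns $X_j$ with $|X_j|\le k$ and $\operatorname{cost}_j(X_j)\le(\alpha+\varepsilon)\mathrm{OPT}_j$. The set $X_n$ proves Proposition 7. $\square$

### 3.5 Proofs of Theorems 3 and 1

*Proof of Theorem 3.* Let $\eta>0$ be a small rational number. Round each distance up to a rational number within a factor $1+\eta$, and take the shortest-path closure. This gives a rational metric $d'$ with $d\le d'\le(1+\eta)d$.

Choose a rational $\alpha_0\in[\sqrt2+\eta,\sqrt2+2\eta]$ and put $\alpha=(1+\eta)\alpha_0$. Dividing every $\rho_j$ by $1+\eta$ turns an $(\alpha,\Lambda)$-ladder for $d'$ into an $(\alpha_0,\Lambda)$-ladder for $d$. Since $1-2/\alpha_0^2=\Omega(\eta)$, Lemma 6 lets us apply Proposition 7 to $d'$ with accuracy $\eta$ and
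$$L=O(\eta^{-2}\log(1/\eta)).$$
The resulting ratio for $d$ is at most $(1+\eta)(\alpha+\eta)=\sqrt2+O(\eta)$. Taking $\eta=\Theta(\varepsilon)$ small enough proves the first statement.

For a matroid constraint, take $O$ to be an optimal basis. Keep a tuple $(F_1,\dots,F_k)$ only if it has a system of distinct representatives that is independent, and use such a system in Step 1. Matroid intersection finds one in polynomial time if one exists. Every good tuple has one, namely $O$. The representatives in Step 1 were arbitrary, and $A$ was not required to be feasible, so the proofs are unchanged. $\square$

*Proof of Theorem 1.* Delete the clients of weight zero. Put
$$N_i(v)=\Big(\sum_{p\in S_i}w(p)|v_p|^z\Big)^{1/z},\qquad N=\max_iN_i .$$
Then $N$ is a monotone norm, and the robust objective is $\operatorname{cost}(X)^z$.

To implement the oracle for $v\ne0$, choose $i$ with $N_i(v)\ge(1-\delta/2)N(v)$. Let $g_p=w(p)\,(v_p/N_i(v))^{z-1}$ for $p\in S_i$, with $0^0=1$, and let $g_p=0$ otherwise. Then $\langle g,v\rangle=N_i(v)$, and Hölder's inequality gives $\langle g,v'\rangle\le N_i(v')\le N(v')$ for all $v'\geq 0$. Rounding each $g_p$ down to a rational number within a factor $1-\delta/2$ gives (1). For $v=0$, return $g=0$.

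Theorem 3 now gives ratio $(\sqrt2+\varepsilon')^z$. This is at most $2^{z/2}+\varepsilon$ for a small enough constant $\varepsilon'$. $\square$

## 4. The matching lower bound

### 4.1 The source problem

A *label cover instance* consists of a bipartite graph with left side $[k]$, a nonempty alphabet for each vertex, and a map $\pi_{iv}:\Sigma_i\to\Sigma_v$ for each edge $(i,v)$. A left labeling $(a_1,\dots,a_k)$ *sends* the value $\pi_{iv}(a_i)$ to $v$ along the edge $(i,v)$.

For an integer $t\ge3$, let **$t$-Disagreement** be the problem of distinguishing two cases.

* **Yes:** some left labeling sends at most one distinct value to each right vertex.
* **No:** every left labeling sends at least $t$ distinct values to some right vertex.

We use two published theorems.

**Baby PIH** (Guruswami, Ren and Sandeep [8]). Assume $\mathsf{FPT}\ne\mathsf{W[1]}$ and fix $r\ge1$. No algorithm that is FPT in the number of variables distinguishes satisfiable binary constraint satisfaction instances from those that are not $r$-list satisfiable. An instance is *$r$-list satisfiable* if each variable can be given a list of at most $r$ values so that each constraint is satisfied by some pair of values from the two lists.

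**Gap label cover** (Manurangsi [10, Theorem 1]). Assume randomized Gap-ETH and fix $\nu\in(0,1)$. No algorithm with running time $f(k)|I|^{o(k)}$ distinguishes label cover instances of value $1$ from those of value less than $\nu$. The *value* is the largest fraction of edges with $\pi_{iv}(a_i)=a_v$, over all labelings of both sides.

**Lemma 11.** Fix $t\ge3$. Then $t$-Disagreement cannot be solved in time $f(k)|I|^{O(1)}$ unless $\mathsf{FPT}=\mathsf{W[1]}$. It cannot be solved in time $f(k)|I|^{o(k)}$ unless randomized Gap-ETH fails.

*Proof.* For the first claim, use Baby PIH with $r=t-1$. Merge constraints on the same pair of variables by intersecting their relations. This preserves both cases and leaves at most quadratically many constraints. If a relation is empty, the instance is unsatisfiable and we are done.

Otherwise, let the left vertices be the constraints, with their satisfying pairs as labels. Let the right vertices be the variables, and use the coordinate projections as maps. A satisfying assignment gives a Yes labeling. If a left labeling sends at most $t-1$ distinct values to each variable, these values form lists that show $(t-1)$-list satisfiability. So instances that are not $(t-1)$-list satisfiable become No instances.

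For the second claim, take $\nu=1/(t-1)$. An instance of value $1$ is a Yes instance. Suppose a left labeling sends at most $t-1$ distinct values to each right vertex. Giving each right vertex its most frequent value satisfies at least a $\nu$ fraction of the edges. So an instance of value less than $\nu$ is a No instance. $\square$

### 4.2 The reduction

Let $\gamma>1$. A *$\gamma$-gadget of size $\sigma$* in $\ell_q$ consists of integer vectors $f_a,p_a$, for $a\in[\sigma]$, such that for some $B>0$,
$$\|f_a-p_a\|_q=B\ \text{ for all }a,\qquad \|f_a-p_b\|_q\le B/\gamma\ \text{ for all }a\ne b .$$
These conditions force the $f_a$ to be distinct, and likewise the $p_a$.

**Lemma 12.** Suppose $\gamma$-gadgets in $\ell_q$ of every even size $\sigma$ can be built in time $\sigma^{O(1)}$. Then the lower bounds (a) and (b) of Theorem 2 hold in $\ell_q$ for every ratio $\beta<\gamma^z$.

*Proof.* Fix $t\ge3$ so large that
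$$\beta\,\big(1+(t-1)\gamma^{-z}\big)<t. \tag{7}$$
Take an instance of $t$-Disagreement. By duplicating labels, assume that every left alphabet is $[\sigma]$ with $\sigma$ even. Build a gadget of size $\sigma$, and put $R=t\|f_1-p_1\|_1\ge tB$. Using one extra coordinate, define
$$F=\{(iR,f_a):i\in[k],\,a\in[\sigma]\},\qquad P=\{(iR,p_a):i\in[k],\,a\in[\sigma]\}.$$
We call the points with first coordinate $iR$ *block $i$*. All weights are $1$, and $k$ centers may be opened. There are two kinds of groups.

* Every single client is a group.
* Let $v$ be a right vertex with distinct neighbors $i_1,\dots,i_t$. Let $b_1,\dots,b_t$ be labels whose values $\pi_{i_jv}(b_j)$ are pairwise distinct. For every such choice, $\{(i_jR,p_{b_j}):j\in[t]\}$ is a group.

Since $t$ is constant, the construction takes polynomial time. It preserves $k$.

*Yes case.* Let $(a_i)$ be a Yes labeling, and open the facilities $(iR,f_{a_i})$. A client $(iR,p_b)$ is within distance $B$ of the open facility in its block, and within distance $B/\gamma$ if $b\ne a_i$. In a group of the second kind, the values $\pi_{i_jv}(b_j)$ are distinct while the values $\pi_{i_jv}(a_{i_j})$ are equal. So $b_j=a_{i_j}$ for at most one $j$. Hence every group has cost at most $B^z(1+(t-1)\gamma^{-z})$.

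*Decoding.* Let $X$ be any solution of cost less than $tB^z$. If $X$ had no facility in some block, a singleton in that block would cost at least $R^z\ge tB^z$. So $X=\{(iR,f_{a_i}):i\in[k]\}$ for some left labeling $(a_i)$.

Suppose this labeling sends $t$ distinct values to a right vertex, from neighbors $i_1,\dots,i_t$. Then $\{(i_jR,p_{a_{i_j}}):j\in[t]\}$ is a group. Each of its clients is at distance $B$ from the center in its own block, and at distance at least $R\ge B$ from all other centers. This group costs $tB^z$, a contradiction. So the labeling sends fewer than $t$ distinct values to every right vertex.

By (7), on a Yes instance a $\beta$-approximate solution has cost less than $tB^z$, and so it decodes to such a labeling. On a No instance there is no such labeling. Thus a $\beta$-approximation algorithm solves $t$-Disagreement, and Lemma 11 applies. $\square$

### 4.3 Proof of Theorem 2

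Fix a rational $\eta\in(0,1)$ so small that $\gamma=\sqrt{2/(1+\eta)}$ satisfies $\gamma^z>\beta$. Given an even $\sigma$, let $D_0=\lceil2\eta^{-2}\ln(2\sigma)\rceil$.

Greedily choose $c_1,\dots,c_{\sigma/2}\in\{-1,1\}^{D_0}$ with $|\langle c_j,c_l\rangle|\le\eta D_0$ for $j\ne l$. By Hoeffding's inequality, each chosen vector excludes at most a fraction $2e^{-\eta^2D_0/2}\le1/\sigma$ of the cube, so the process does not get stuck. It takes polynomial time because $2^{D_0}=\sigma^{O(1)}$.

Put $f_{2j-1}=c_j$, $f_{2j}=-c_j$ and $p_a=-f_a$. Then $\|f_a-p_a\|=2\sqrt{D_0}=:B$. For $a\ne b$,
$$\|f_a-p_b\|^2=2D_0+2\langle f_a,f_b\rangle\le2(1+\eta)D_0=B^2/\gamma^2 .$$
This is a $\gamma$-gadget, so Lemma 12 applies.

The sets $\{f_a\}$ and $\{p_a\}$ coincide, so the constructed instances have $P=F$. Their weights are $1$, their groups have size at most $t$, and their dimension is $D_0+1=O(\log|P|)$. $\square$

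If clients may share a location, the groups can be made disjoint by giving each group its own copies of its clients.

## 5. Other $\ell_q$ spaces: proof of Theorem 4

### 5.1 The value of $\kappa_q$

Taking $\xi=(1,-1)$ and $\zeta=-\xi$ in (2) gives $\kappa_q^q\ge2$. Taking $\xi=e_1\in\mathbb R^s$ and $\zeta=-\xi$, and letting $s\to\infty$, gives $\kappa_q^q\ge2^{q-1}$.

For the upper bounds, define a linear map $\Phi$ from $s\times s$ arrays to vectors by
$$(\Phi G)_j=\frac1s\sum_lG_{jl}+\frac1s\sum_lG_{lj}-\frac1{s^2}\sum_{l,l'}G_{ll'} .$$
If $G_{jl}=\xi_j-\zeta_l$, then $(\Phi G)_j=\xi_j-\zeta_j$. Give both index sets the uniform probability measure. Clearly $\|\Phi G\|_\infty\le3\|G\|_\infty$.

We also have $\|\Phi G\|_2\le\sqrt2\,\|G\|_2$, even for arrays with entries in a Hilbert space. To see this, write $G_{jl}=\bar G+r_j+c_l+e_{jl}$, where $\bar G$ is the mean of $G$, and $r$ and $c$ are the centered row and column means. The four terms are orthogonal, and
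$$\|\Phi G\|_2^2=\|\bar G\|^2+\|r+c\|_2^2\le\|\bar G\|^2+2\|r\|_2^2+2\|c\|_2^2\le2\|G\|_2^2 .$$

For $q\ge2$, the Riesz–Thorin theorem now gives $\kappa_q\le2^{1/q}3^{1-2/q}$.

For $q\le2$, Schoenberg's theorem [12] gives a map $\varphi$ from $\mathbb R$ to a Hilbert space with $\|\varphi(a)-\varphi(b)\|^2=|a-b|^q$. The $L_2$ bound applied to $G_{jl}=\varphi(\xi_j)-\varphi(\zeta_l)$ gives $\kappa_q^q\le2$.

In all cases $\sqrt2\le\kappa_q<3$.

### 5.2 The algorithm

We use two standard facts, valid for $1\le q<\infty$. First, an ultraproduct of $L_q$ spaces is isometric to an $L_q$ space [5]. Second, $L_q$ spaces are *stable* [9]: for bounded sequences $(x_l)$ and $(p_j)$ and a nonprincipal ultrafilter $\mathcal U$ on $\mathbb N$,
$$\lim_{j,\mathcal U}\lim_{l,\mathcal U}\|x_l-p_j\|=\lim_{l,\mathcal U}\lim_{j,\mathcal U}\|x_l-p_j\|. \tag{8}$$

**Lemma 13.** For $\alpha>\kappa_q$ and $\Lambda\ge1$, the length of an $(\alpha,\Lambda)$-ladder in $\ell_q^D$ is bounded independently of $D$.

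*Proof.* Suppose there are arbitrarily long ladders. Scale each one so that $\rho_j\in[1,\Lambda]$ for all $j$, and translate it so that $p_1=0$. Then $\|x_j\|\le\Lambda$ for $j\ge2$, and $\|p_j\|\le\|p_j-x_T\|+\|x_T\|\le2\Lambda$ for $j<T$. Delete the first and last triple of each ladder, so that these bounds hold throughout.

Taking an ultraproduct gives an infinite $(\alpha,\Lambda)$-ladder $(x_j,p_j,\rho_j)_{j\in\mathbb N}$ in an $L_q$ space, with the same bounds. Let $\rho=\lim_{j,\mathcal U}\rho_j\ge1$. The left side of (8) is at most $\rho/\alpha$, and hence so is the right side.

For any indices $j_1,\dots,j_s$, apply (2) pointwise and integrate. Bounding each of the $s$ diagonal terms on the right by $(3\Lambda)^q$, we obtain
$$\frac1s\sum_{a}\rho_{j_a}^q\le\frac1s\sum_a\|x_{j_a}-p_{j_a}\|^q\le\kappa_q^q\Big(\frac{(3\Lambda)^q}s+\frac1{s^2}\sum_{a\ne b}\|x_{j_a}-p_{j_b}\|^q\Big).$$
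Take limits along $\mathcal U$ in $j_s,\dots,j_1$, one after another. Each off-diagonal distance tends to one of the two sides of (8). Therefore
$$\rho^q\le\kappa_q^q\big((3\Lambda)^q/s+(\rho/\alpha)^q\big).$$
Letting $s\to\infty$ gives $\alpha\le\kappa_q$, a contradiction. $\square$

Now repeat Section 3.5 with $\kappa_q$ in place of $\sqrt2$ and Lemma 13 in place of Lemma 6. For fixed $q$, $z$ and $\varepsilon$, the ladder bound $L$ is a constant. This gives the algorithm of Theorem 4.

### 5.3 Hardness

Fix $1<\gamma<\kappa_q$. By continuity and scaling, there are $s$ and integer vectors $\xi,\zeta$, indexed by $\mathbb Z_s$, with
$$\frac1s\sum_j|\xi_j-\zeta_j|^q>\gamma^q\cdot\frac1{s^2}\sum_{j,l}|\xi_j-\zeta_l|^q .$$
Given $\sigma$, identify $[\sigma]$ with a subset of $\{0,1\}^r$, where $r=\lceil\log_2\sigma\rceil$. Index the coordinates by $\omega=(\omega_0,\dots,\omega_r)\in\mathbb Z_s^{r+1}$. There are $D_0=s^{r+1}=\sigma^{O(1)}$ of them. For $a\in[\sigma]$ put
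$$h_a(\omega)=\omega_0+\sum_{j=1}^ra_j\omega_j\in\mathbb Z_s,\qquad f_a(\omega)=\xi_{h_a(\omega)},\qquad p_a(\omega)=\zeta_{h_a(\omega)} .$$

Let $\omega$ be uniformly random. Then $h_a$ is uniform, even conditioned on $\omega_1,\dots,\omega_r$. For $a\ne b$, the difference $h_a-h_b$ depends only on $\omega_1,\dots,\omega_r$, and it is uniform because one of its coefficients is $\pm1$. So $(h_a,h_b)$ is uniform on $\mathbb Z_s^2$. Hence
$$\|f_a-p_a\|_q^q=\frac{D_0}s\sum_j|\xi_j-\zeta_j|^q,\qquad \|f_a-p_b\|_q^q=\frac{D_0}{s^2}\sum_{j,l}|\xi_j-\zeta_l|^q\quad(a\ne b).$$
This is a $\gamma$-gadget. Since $\gamma$ can be arbitrarily close to $\kappa_q$, Lemma 12 completes the proof of Theorem 4. $\square$

## 6. An open special case

Our lower bound uses groups of large constant size, so it does not settle the case where all groups are singletons. For discrete Euclidean $k$-Center, Theorem 3 improves the classical ratio $2$ of [6] to $\sqrt2+\varepsilon$ in FPT time, while the lower bound remains $\sqrt{3/2}$ [2]. The exact threshold for this special case is open.
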